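\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={7in,10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Hardness and the exact clique threshold for\\ proper $\{a,b\}$-edge-weightings of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighting of the edges of a graph by two distinct integers $a$ and $b$ is \emph{proper} if the two ends of every edge have different sums of incident weights.
Madarasi and Simon proved that deciding the existence of a proper weighting is NP-complete for cubic planar graphs.
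We show that it stays NP-complete for $3$-connected cubic planar graphs, with the same tight lower bound under the Exponential Time Hypothesis (ETH), and that it is NP-complete for $r$-regular graphs for every $r\geq3$.
For all sufficiently large $r$, we then determine the exact clique number at which hardness begins: every $r$-regular graph with no clique on $r$ vertices has a proper weighting.
Equivalently, every such graph decomposes into two locally irregular subgraphs.
\end{abstract}

\section{Introduction}

Graphs are finite and, with the exception of formula graphs, simple.
Fix distinct integers $a$ and $b$.
An \emph{$\{a,b\}$-edge-weighting} of $G$ is a map $w:E(G)\to\{a,b\}$, and the \emph{label} $z(v)$ of a vertex is the total weight of the edges at $v$.
An edge is \emph{proper} if its ends have different labels, and a weighting is \emph{proper} if all edges are.
A graph with such a weighting has the \emph{$\{a,b\}$-property}.

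In a regular graph, passing from the weights $0,1$ to the weights $a,b$ applies one injective affine map to all labels.
The $\{a,b\}$-property of a regular graph therefore does not depend on the pair.
It is also equivalent to the existence of a \emph{locally irregular $2$-edge-coloring}, a partition of the edges into two subgraphs in each of which adjacent vertices have different degrees; see~\cite{BBPW} and~\cite[Proposition~2.1]{MS}.
All our proofs use the weights $0$ and $1$, and all our results apply to locally irregular $2$-edge-colorings as well.

\subsection{Our results}

Madarasi and Simon proved that deciding the $\{a,b\}$-property is NP-complete for cubic planar graphs~\cite[Theorem~2.2]{MS}.
We strengthen this theorem, extend its cubic case to all larger degrees, and locate the boundary of hardness when the degree is large.

First, Theorem~\ref{thm:planar} gives NP-completeness for $3$-connected cubic planar graphs, and Corollary~\ref{cor:eth} excludes $2^{o(\sqrt n)}$-time algorithms for $n$-vertex graphs in this class under ETH.
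No cubic graph has higher connectivity.
The reduction in~\cite{MS} transmits values through $2$-edge-cuts, so different gadgets are needed.

Second, Theorem~\ref{thm:regular} gives NP-completeness for $r$-regular graphs for every $r\geq3$.
This is the whole possible range, since the problem is easy for $r\leq2$.

Third, Theorem~\ref{thm:main} shows that for sufficiently large $r$, every $K_r$-free $r$-regular graph has the $\{a,b\}$-property.
For such $r$, the problem on $r$-regular graphs of clique number at most $\omega$ is thus NP-complete if $\omega\geq r$ and has only positive instances if $\omega<r$; see Corollary~\ref{cor:dichotomy}.
This result takes up most of the paper.

\subsection{Motivation and previous results}

Karo\'nski, \L uczak, and Thomason conjectured that the weights $1,2,3$ suffice for every graph without isolated edges~\cite{KLT}, and Keusch proved their conjecture~\cite{Keusch}.
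For two weights, Dudek and Wajc proved NP-completeness in general graphs~\cite{DW}.
The cubic case is due to Dehghan, Sadeghi, and Ahadi~\cite{DSA} and to Havet, Paramaguru, and Sampathkumar~\cite{HPS}, and planarity was added in~\cite{MS}.

On the positive side, Addario-Berry, Dalal, and Reed obtained the $\{1,2\}$-property for graphs whose minimum degree is at least a sufficiently large constant multiple of their chromatic number~\cite{ADR}.
Theorem~\ref{thm:main} allows chromatic number $r-1$ at degree $r$.
Baudon et al.\ decomposed every regular bipartite graph of degree at least $3$ into two locally irregular subgraphs, and every regular graph of degree at least $10^7$ into three~\cite{BBPW}.
Some lower bound on $r$ is necessary in Theorem~\ref{thm:main}, because Lu\v zar et al.\ found infinitely many triangle-free cubic graphs that need three~\cite{Luzar}.
Botler and Lomenha recently showed that two suffice for several families of snarks~\cite{BL}.

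Several ingredients of our existence proof come from earlier work.
Treating large cliques separately from the rest of the graph is a method of Molloy and Reed~\cite{MR}.
The rule that weights an edge according to the sum of two random vertex values is due to Frieze et al.~\cite{FGKP}.
Przyby\l o adjusted labels through edges to a small random vertex set in his work on regular graphs~\cite{Prz21}.
Our last step uses short random lists, as in the palette sparsification of Assadi, Chen, and Khanna~\cite{ACK}.

\section{NP-completeness for regular graphs}

We begin by describing the proper weightings of an $r$-clique in an $r$-regular graph.
We use this description first for $3$-connected cubic planar graphs and then for larger degrees.
\emph{Complementing} a weighting exchanges the weights $0$ and $1$; it replaces each label $i$ by $r-i$ and preserves properness.

\begin{lemma}\label{lem:clique}
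Let $K$ be an $r$-clique in an $r$-regular graph, where $r\geq3$.
All edges inside $K$ are proper if and only if, possibly after complementing, the vertices of $K$ can be numbered $0,\dots,r-1$ so that the edge $ij$ has weight $1$ exactly when $i+j\geq r$, and the edge leaving $K$ at $i$ has weight $1$ exactly when $2i\geq r$.
The label of vertex $i$ is then $i$.
\end{lemma}
\begin{proof}
The stated weights give label $i$ to vertex $i$, since $i+j\geq r$ holds for exactly $i$ values $j\in\{0,\dots,r-1\}$.
Conversely, suppose that the labels on $K$ are distinct.
Adjacent vertices cannot have labels $0$ and $r$, so after complementing if necessary, the labels are $0,\dots,r-1$.
All edges at label $0$ have weight $0$, and hence all other edges at label $r-1$ have weight $1$.
Deleting these two vertices lowers the remaining labels on $K$ by one and leaves the same configuration with $r-2$ in place of $r$.
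Repeating the argument determines all weights as stated.
\end{proof}

\subsection{Three-connected cubic planar graphs}

\begin{theorem}\label{thm:planar}
For all distinct integers $a$ and $b$, deciding the $\{a,b\}$-property is NP-complete for $3$-connected cubic planar graphs.
\end{theorem}
\begin{proof}
A proper weighting certifies a positive instance.
For hardness, we start from the same problem as~\cite{MS}.
A formula $\Phi$ consists of clauses with four unnegated entries, repetitions allowed, and each variable has exactly three occurrences.
Its \emph{formula graph}, which has one variable--clause edge per occurrence, is connected and planar.
We call $\Phi$ satisfiable if some assignment makes exactly two entries of every clause true.
Deciding this is NP-complete; see~\cite[Theorem~21]{Scheffler} and, for connectedness, the proof of~\cite[Theorem~2.9]{MS}.

In a cubic graph, let the \emph{type} of an edge $e$ at an end $v$ be the number of edges at $v$ of weight $w(e)$.
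This number is $z(v)$ if $w(e)=1$ and $3-z(v)$ otherwise, so $e$ is proper exactly when its two types differ.
The types at a vertex are either $2,2,1$ or $3,3,3$; in the second case the vertex is \emph{monochromatic}.

We build a cubic plane graph $\Gamma$ with some black vertices, and obtain $G_\Phi$ by replacing each black vertex with a triangle.
The type of an edge at a black vertex means its type at the corresponding vertex of the triangle.
For $r=3$, Lemma~\ref{lem:clique} says that the proper weightings of a triangle realize exactly the following patterns:
\begin{equation}\label{eq:black}
\text{one leaving edge has type $3$ and either weight; the other two have type $2$ and different weights.}
\end{equation}

Embed the formula graph in the sphere.
For each clause, list its edges cyclically as $e_1,e_2,e_3,e_4$, and replace the clause vertex by a path $c_1c_2c_3$ and a vertex $d$ joined to $c_3$ by two parallel edges.
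Attach $e_1,e_2$ to $c_1$, attach $e_3$ to $c_2$, and attach $e_4$ to $d$.
Color the variable vertices and the vertices $d$ white, and leave the vertices $c_i$ uncolored.
Subdivide every edge other than the edges $c_1c_2$ and $c_2c_3$ into a path, called a \emph{wire}, whose colored vertices alternate between white and black, beginning and ending with white.
Use eleven black vertices on the wires replacing $e_3$ and $e_4$, and ten on all other wires.
The result is a connected plane graph of girth at least $20$, called the \emph{skeleton}.

At every inner vertex of a wire, add a pendant edge, called a \emph{spoke}, placing successive spokes on alternate sides of the wire.
Inside each face of the skeleton, join the new ends of the spokes into a cycle, in their order along the boundary walk.
Call these cycles \emph{rings} and color their vertices black.
This defines the cubic plane graph $\Gamma$.
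The graph $G_\Phi$ is cubic and planar, has size linear in that of $\Phi$, and can be built in polynomial time.

\begin{claim}
The graph $G_\Phi$ is $3$-connected.
\end{claim}
\begin{proof}
A face of $\Gamma$ is either bounded by a ring or is a \emph{cell} between two consecutive spokes of a ring.
A cell is bounded by one ring edge and a non-backtracking walk consisting of two spokes, at most four wire edges, and at most two edges of a path $c_1c_2c_3$.
Since $\Gamma$ without its ring edges has girth at least $20$, each such walk is a path, and two such paths intersect in a path or not at all.
In particular, all faces are bounded by cycles, so $\Gamma$ has no bridge.
The three faces at any vertex are then distinct, and two faces cannot share two consecutive edges.
Hence two cells share at most one edge.
A face bounded by a ring shares one edge with each cell along it and none with any other face.
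By planar duality, $\Gamma$ has no $2$-edge-cut.
Being cubic, it is $3$-connected, and replacing vertices by triangles preserves this.
\end{proof}

Suppose first that $G_\Phi$ has a proper weighting.
By~\eqref{eq:black}, an edge between two black vertices has type $3$ at exactly one end.
A ring has as many edges as vertices, so the unique edge of type $3$ at each ring vertex is a ring edge.
Thus every spoke has type $2$ at its ring end.
At a black wire vertex, the spoke must then have type $3$, and the two wire edges have type $2$ and different weights.
Every white vertex has at least two black neighbors, so at most one edge has type $2$ at it.
It is therefore monochromatic, and we call the common weight of its edges its value.
Along a wire, the value changes at each black vertex.

Consider a clause whose variable vertices have values $x_1,\dots,x_4$.
The wire edges at $c_1$ have weights $x_1,x_2$, the one at $c_2$ has weight $1-x_3$, and both at $c_3$ have weight $1-x_4$.
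Each $c_i$ has a monochromatic neighbor, so its label is $1$ or $2$.
This forces, in turn,
\begin{equation}\label{eq:clause}
w(c_2c_3)=x_4,\quad z(c_3)=2-x_4,\quad z(c_2)=1+x_4,\quad w(c_1c_2)=x_3,\quad z(c_1)=2-x_4.
\end{equation}
Since $z(c_1)=x_1+x_2+x_3$, exactly two entries of the clause are true.

Conversely, take a satisfying assignment.
Make every white vertex monochromatic, starting with the assigned values at the variable vertices and changing the value at each black wire vertex.
Weight the paths $c_1c_2c_3$ as in~\eqref{eq:clause}; their labels then alternate between $1$ and $2$.
At each black wire vertex, give the spoke weight $0$ and type $3$.
Orient each ring cyclically.
At each ring vertex, give the entering ring edge the weight opposite to that of the spoke, and let the leaving ring edge have type $3$.
All triangles can be completed by~\eqref{eq:black}, and every edge has different types at its ends.
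\end{proof}

\begin{corollary}\label{cor:eth}
Under ETH, the $\{a,b\}$-property of $n$-vertex $3$-connected cubic planar graphs cannot be decided in time $2^{o(\sqrt n)}$.
\end{corollary}
\begin{proof}
The proof of~\cite[Theorem~2.9]{MS} turns a \textsc{3-SAT} instance with $N$ variables and $O(N)$ clauses into an equivalent formula $\Phi$ of the above kind and of size $O(N^2)$.
Then $G_\Phi$ has $O(N^2)$ vertices, and ETH excludes time $2^{o(N)}$ for these \textsc{3-SAT} instances.
\end{proof}

This matches the $2^{O(\sqrt n)}$-time algorithm given by~\cite[Theorem~2.8]{MS}.

\subsection{Every degree at least three}

\begin{theorem}\label{thm:regular}
For every $r\geq3$ and all distinct integers $a$ and $b$, deciding the $\{a,b\}$-property is NP-complete for $r$-regular graphs of clique number at most $r$.
\end{theorem}
\begin{proof}
The case $r=3$ follows from Theorem~\ref{thm:planar}, so let $r\geq4$ and $k=\lfloor r/2\rfloor$.
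A list of $2k-1$ bits is \emph{balanced} if $k-1$ or $k$ of them equal $1$.
Given lists of $2k-1$ variables, with repetitions allowed, it is NP-hard to decide whether some assignment balances all of them.
Indeed, start with an instance of \textsc{Monotone NAE-3-SAT}~\cite{Schaefer} and add variables $t,t'$.
A list with $k$ copies of $t$ and $k-1$ copies of $t'$ forces $t\neq t'$.
A clause padded with $k-2$ copies of each of $t,t'$ is then balanced exactly when its three original entries are not all equal.

A \emph{link} between two vertices $x,y$, possibly equal, consists of a new copy of $K_{r+1}-uv$ and the terminal edges $xu,yv$.
For $r=3$, this would be the rhombus gadget of~\cite{MS}.

\begin{claim}\label{claim:link}
The nonterminal edges of a link can all be made proper if and only if its terminal edges have a common weight $s$.
In every such weighting, $z(u)=z(v)=k$ if $r$ is even, and $z(u)=z(v)=k+s$ if $r$ is odd.
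\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:clique} to both $r$-cliques of the link.
If $z(u)\neq z(v)$, then $\{z(u),z(v)\}=\{0,r\}$.
The edges of weight $1$ among the other $r-1$ vertices would then form a graph with pairwise distinct degrees, which is impossible.
So $z(u)=z(v)=i$, and after complementing we may assume that both cliques have labels $0,\dots,r-1$.
The edge from $u$ to the vertex of label $j\neq i$ lies inside one clique and leaves the other.
Hence $i+j\geq r$ must be equivalent to $2j\geq r$.
This fails for $j=\lceil r/2\rceil$ if $i<k$, and for $j=\lceil r/2\rceil-1$ if $i>k$.
For $i=k$ it holds, and Lemma~\ref{lem:clique} gives a consistent weighting in which both terminal edges have weight $1$ for even $r$ and weight $0$ for odd $r$.
Complementing gives the other value of $s$.
\end{proof}

We call $s$ the value of the link.

Suppose that $r=2k$.
Represent each list by a clique with one vertex for each of its $r-1$ entries.
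For each variable, join the vertices of its occurrences cyclically by links; a single occurrence is linked to itself.
The resulting graph is $r$-regular.
In a proper weighting, Claim~\ref{claim:link} excludes label $k$ from the clique of a list.
Up to complementing, its labels are therefore $\{0,\dots,r-1\}\setminus\{k\}$.
Remove the smallest and largest labels repeatedly, as in Lemma~\ref{lem:clique}.
This shows that both terminal edges have weight $0$ at each label below $k$ and weight $1$ at each of the $k-1$ labels above $k$.
Thus all links of a variable have one value, and every list is balanced.
Conversely, a balanced list has $k-1$ ones after complementing if necessary.
Number its zeros $0,\dots,k-1$ and its ones $k+1,\dots,r-1$, and give $ij$ weight $1$ exactly when $i+j\geq r$.
Each vertex receives its number as its label, and Claim~\ref{claim:link} completes the weighting.

Suppose now that $r=2k+1$.
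A \emph{hub gadget} consists of $k-1$ disjoint $r$-cliques and a vertex, the hub, adjacent to two vertices of each clique.
It has three slots for links at the hub and one at each of the other $2k-1$ vertices of each clique.
Assume that all slots are filled and the weighting is proper.
By Lemma~\ref{lem:clique}, each clique has a vertex of label $k$ with leaving weight $0$ and a vertex of label $k+1$ with leaving weight $1$.
By Claim~\ref{claim:link}, these must be the two neighbors of the hub.
The values of the links at the clique are then balanced.
The label of the hub is $k-1$ plus the values of its three links, and it differs from $k$ and $k+1$, so these three values are equal.
Conversely, equal values at the hub and balanced values at each clique extend to a proper weighting of the gadget and its links, by the same two statements.

Take one hub gadget for each occurrence, and join the hubs belonging to each variable cyclically by links.
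For each list, take one more gadget, and link the slots of one of its cliques to the hubs of the entries of the list.
Finally, take two copies of this graph and link each unused slot to its copy.
At any hub or clique, either all slots were unused or none was, so the last links can be given suitable values independently of the assignment.
The resulting $r$-regular graph has a proper weighting exactly when all lists can be balanced.

Both constructions have linear size and contain no $K_{r+1}$.
\end{proof}

\section{\texorpdfstring{Regular graphs without a clique on $r$ vertices}{Regular graphs without a clique on r vertices}}

This section shows that the cliques in Theorem~\ref{thm:regular} are unavoidable when $r$ is large.
Throughout, $G$ is $r$-regular and $K_r$-free, $r$ is sufficiently large, and asymptotic notation refers to $r\to\infty$, uniformly in $G$.

We first set aside disjoint cliques of size close to $r$, called cores.
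A random weighting spreads the labels of the other vertices over a long interval, and changing a few weights turns these labels into a proper coloring.
The edges inside the cores are weighted last.
Two conditions make that possible: the contributions of the edges leaving a core vary enough among its vertices, and few labels are unavailable at almost all of its vertices.
The absence of $K_r$ is used for the first condition.

\subsection{Tools and parameters}

\begin{lemma}[Reed~\cite{Reed}]\label{lem:reed}
There is a constant $\zeta\in(0,1)$ such that every graph satisfies $\chi\leq\lceil(1-\zeta)(\Delta+1)+\zeta\omega\rceil$.
\end{lemma}

The next lemma is a consequence of a theorem of Addario-Berry et al.~\cite{ADMRT}; see~\cite[Corollary~9]{Prz16}.

\begin{lemma}\label{lem:mod}
Let $q\geq2$ be an integer, let $F$ have minimum degree at least $6q$, and let $t:V(F)\to\mathbb Z$.
Then $F$ has a spanning subgraph in which every vertex $v$ has degree congruent to $t(v)$ or $t(v)+1$ modulo $q$.
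\end{lemma}

\begin{lemma}[Erd\H os and Gallai~\cite{EG}]\label{lem:eg}
Integers $d_1,\dots,d_n$ with even sum are the degrees of a graph if all disjoint index sets $P,T$ satisfy
\begin{equation}\label{eq:eg}
\sum_{i\in P}d_i-\sum_{i\in T}d_i\leq|P|(n-1-|T|).
\end{equation}
\end{lemma}

To recover the usual form, take $P=\emptyset$ for nonnegativity, and otherwise let $P$ index the $k$ largest terms and $T$ the remaining terms smaller than $k$.
The last tool is an instance of a counting argument of Rosenfeld~\cite{Rosenfeld}, as developed by Wanless and Wood~\cite{WW}.

\begin{lemma}\label{lem:count}
Let $M>0$, and let each vertex $u$ of a graph $F$ have a finite list of at least $d_F(u)+M$ colors.
Let $\mathcal F$ be a family of nonempty partial colorings, and let $|\varphi|$ be the number of vertices colored by $\varphi$.
Suppose that for each $u$, the sum of $(2/M)^{|\varphi|}$ over the members of $\mathcal F$ that color $u$ is at most $1$.
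Then some proper list coloring of $F$ extends no member of $\mathcal F$.
\end{lemma}
\begin{proof}
Let $c(Y)$ count the proper list colorings of $F[Y]$ that extend no member of $\mathcal F$, so $c(\emptyset)=1$.
We prove $c(Y)\geq(M/2)c(Y-u)$ for $u\in Y$ by induction on $|Y|$.
The colorings counted by $c(Y-u)$ have at least $Mc(Y-u)$ proper extensions to $u$.
If $\varphi\in\mathcal F$ has domain $Y'$ with $u\in Y'\subseteq Y$, then at most $c(Y\setminus Y')\leq(2/M)^{|\varphi|-1}c(Y-u)$ of them extend $\varphi$.
Summing over $\varphi$, we lose at most $(M/2)c(Y-u)$ extensions.
\end{proof}

Put
\[
L=\lceil(\ln r)^2\rceil,\quad \beta=10^{-4},\quad p=L^{-2},\quad \eps=L^{-9},\quad \rho=L^{-13},\quad J=40\eps r,\quad W=\lfloor r/L^{27}\rfloor.
\]
Every fixed power of $L$ is $r^{o(1)}$.
An event is \emph{likely} if it fails with probability $e^{-\Omega(L)}$.
We use three standard facts about independent random variables.
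By the Lov\'asz Local Lemma, likely events hold simultaneously with positive probability if each shares variables with only $r^{O(1)}$ others.
By Chernoff's bound, a sum of variables in $[0,c]$ with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/(3c)}$.
By McDiarmid's inequality, a function that changes by at most $c_i$ with its $i$-th variable deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/\sum c_i^2)$.
In particular, a function of $O(r)$ variables, each with effect $O(1)$, is likely to be within $r^{0.6}$ of its mean.

\subsection{Cores and the conflict graph}

Repeat the following step while the remaining graph has a clique on at least $r+1-J$ vertices.
Choose a maximum clique $Q$ of the remaining graph, call it a \emph{core}, let $X_Q$ be the set of vertices of $G-Q$ with at least $(1-\beta)|Q|$ neighbors in $Q$, and remove $Q\cup X_Q$.
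Let $S$ be the set of vertices left at the end.
The cores are disjoint, and each vertex of $Q\cup X_Q$ has more than $r/2$ neighbors in $Q$.
Hence the sets $Q\cup X_Q$ are disjoint, and $Q$ is a maximum clique of $G[Q\cup X_Q]$.

A \emph{port} of $Q$ is an edge with exactly one end in $Q$.
Each vertex of $Q$ has $j=r+1-|Q|$ ports; the letter $j$ always refers to the core under discussion.
Since $G$ is $K_r$-free,
\[
2\leq j\leq J.
\]
Counting ports gives $|X_Q|\leq j/(1-\beta)$.
Each vertex of $X_Q$ has at most $2\beta r$ neighbors outside $Q$.

\begin{lemma}\label{lem:groups}
The set $X_Q$ can be covered by disjoint independent subsets of $Q\cup X_Q$, each having one or two vertices in $X_Q$ and at most one in $Q$, so that the number $h_Q$ of these sets disjoint from $Q$ is at most $|X_Q|/2$, and $h_Q=0$ if $j=2$.
\end{lemma}
\begin{proof}
Take a maximal family of disjoint nonadjacent pairs in $X_Q$.
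The uncovered vertices form a clique $Y$.
For $Y'\subseteq Y$, at least $|Y'|$ vertices of $Q$ have a nonneighbor in $Y'$, since otherwise replacing them by $Y'$ would give a larger clique.
Hall's theorem now pairs the vertices of $Y$ with distinct nonneighbors in $Q$.
If $j=2$, then $|X_Q|\leq2$, and we are done unless $X_Q$ is a nonadjacent pair.
In that case, choose a nonneighbor in $Q$ for each of its vertices, obtaining two disjoint pairs or one triple.
\end{proof}

Call these sets the \emph{groups} of $Q$, and call their vertices in $Q$ \emph{partners}.
All vertices of a group will receive the same label.
A \emph{unit} is a vertex of $S$ or a group of some core.
Let $e(U,Q)$ count the ports of $Q$ whose outer end belongs to the unit $U$.
Then $\sum_Ue(U,Q)\leq jr$, and $e(U,Q)\leq(1-\beta)|Q|$ unless $U$ is a group of $Q$.
We say that $U$ is \emph{heavy} for $Q$ if $e(U,Q)\geq r/L$, and \emph{tied} to $Q$ if $e(U,Q)\geq r/L^4$.
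At most $JL$ units are heavy for $Q$, including all groups of $Q$, and at most $JL^4=40r/L^5$ are tied to it.

The \emph{conflict graph} $H$ has the units as vertices.
Two units are adjacent if an edge of $G$ joins them or they are tied to a common core.
A group is tied to at most $3L^4$ cores, so its degree in $H$ is at most $4\beta r+J+3JL^8\leq5\beta r$.
For $u\in S$, put $m_u=\sum_Qe(u,Q)$.
A core $Q$ to which $u$ is tied adds at most $40e(u,Q)/L$ neighbors, so
\begin{equation}\label{eq:degree}
d_{H[S]}(u)\leq r-(1-40/L)m_u.
\end{equation}

We next \emph{mark} some ports; their initial weights will be determined by their ends in the cores.
Mark every port whose outer end lies in one of the sets $X_Q$.
Whenever $u\in S$ is heavy for a core $Q$, also mark $\lfloor0.99e(u,Q)\rfloor$ edges between $u$ and $Q$.
Let $r_u\geq r/100$ be the number of unmarked edges at $u\in S$, and define the \emph{level} of $u$ as $\lceil(r-r_u)L^2/r\rceil$.
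The set $S_0$ of vertices of level $0$ consists of the vertices of $S$ that are heavy for no core.
For $u\in S\setminus S_0$, we have $m_u\geq r/L$ and $r_u\geq r-0.99m_u$, and hence
\begin{equation}\label{eq:level}
r_u\leq r-0.98r/L,\qquad d_{H[S]}(u)\leq r_u-r/(200L).
\end{equation}

Put $H_0=H[S_0]$.
By~\eqref{eq:degree}, its maximum degree is at most $r$, and its vertices tied to a core have degree less than $r-J$.
A clique of $H_0$ on at least $r+1-J$ vertices would thus be a clique of $G[S]$, so there is none.
Choose a maximal family of disjoint pairs of nonadjacent vertices of $H_0$ that have at least $0.7r$ common neighbors in $H_0$.
The two vertices of a chosen pair are \emph{twins}.

\begin{lemma}\label{lem:twins}
Let $N$ be the neighborhood of a vertex in $H_0$.
Then $|N|\leq(1-\eps)r$, or $N$ contains at least $\eps r^2$ nonadjacent pairs of $H_0$, or $N$ contains at least $\eps r$ pairs of twins.
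\end{lemma}
\begin{proof}
Work in $H_0$ and suppose that the first two alternatives fail.
At most $|N|(r-|N|+1)+2\eps r^2\leq4\eps r^2$ edges leave $N$.
Call a vertex of $N$ good if it has at most $r/10$ nonneighbors in $N$; at most $20\eps r$ vertices of $N$ are not good.
A good vertex has at most $r/5$ neighbors outside $N$, so its twin, if any, has at least $r/2$ neighbors in $N$.
Thus at most $8\eps r$ good vertices have a twin outside $N$.
Any two good vertices have at least $0.7r$ common neighbors.
By maximality, the good vertices without a twin form a clique, so there are fewer than $r-J$ of them.
At least $(1-\eps)r-28\eps r-(r-J)=11\eps r$ vertices of $N$ therefore have their twin in $N$.
\end{proof}

\subsection{A random initial weighting}

Give each vertex $v$ a uniform value $x_v\in[-1/2,1/2]$, and put it in one of four classes $A,C,R,B$ with probabilities $p,p,\rho,1-2p-\rho$, respectively.
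Give each edge a coin that succeeds with probability $\rho$.
Twins share their value and their class; otherwise all choices are independent.

The \emph{initial weighting} is defined on all edges not contained in a core.
A marked port with end $v$ in a core has weight $1$ exactly when $x_v>0$.
Any other edge $uv$ has weight $1$ exactly when $x_u+x_v>0$.
For a vertex $v$ of a core, let $s_v^0$ be the total initial weight of its ports.

An edge is \emph{flexible} if it is unmarked, has an end in $S$, and either has both ends in $R$ or has one end in $R$ and a successful coin.
The \emph{windows} are the intervals $[iW,(i+1)W)$ with $i\in\mathbb Z$ that meet $[0,r]$.
For $u\in S$, put
\[
y_u=r/2+(1-\rho^2)r_ux_u,
\]
and let $I(u)$ be the window containing $y_u$.
The variable $y_u$ is uniform on an interval of length $(1-\rho^2)r_u\geq r/101$.
A \emph{rival} of $u$ is a neighbor of $u$ in $H[S]$ with the same window.

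\begin{lemma}\label{lem:random}
The random choices can be made so that the following statements hold for all windows $I$ and all cores $Q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $u\in S\setminus R$, reweighting the flexible edges at $u$ can make any integer of $I(u)$ the label of $u$.
\item Each $u\in S\cap R$ has at least $\rho r/200$ flexible edges to $R$, and its label is within $3\rho r$ of $y_u$ however the flexible edges are reweighted.
It has fewer than $2000\rho^2r$ neighbors $v$ in $H[S\cap R]$ with $|y_v-y_u|\leq6\rho r$.
\item A vertex of $S_0$ has at most $(1-2p+\rho)W$ rivals in $S_0\cap B$ and at most $(1-p+\rho)W$ rivals in $S_0\cap(B\cup C)$.
A vertex of $S\setminus S_0$ has at most $(1-p)W$ rivals whose level is at most its own.
\item The set $A_I=\{u\in S_0\cap A:I(u)=I\}$ satisfies $\chi(H[A_I])\leq(1-\zeta\eps/4)pW$.
\item The sum of $e(u,Q)$ over $u\in S$ with $I(u)=I$ is at most $202JW$.
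Its sum over the vertices $u\in S\setminus B$ not tied to $Q$ is at most $jr/L$.
\item At most $3\rho j|Q|$ ports of $Q$ are flexible, and the number of $v\in Q$ with $x_v>0$ is within $r^{0.6}$ of $|Q|/2$.
\item For every integer $t\in[0,j]$, we have $\sum_{v\in Q}|s_v^0-t|\geq(h_Q+1+0.14j)|Q|/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We derive the statements from $O(r)$ likely events for each vertex and each core.
Each event depends only on choices within distance two of that vertex or core in the graph obtained from $G\cup H[S]$ by joining twins.
This graph has maximum degree at most $2r+1$, so the Local Lemma applies.

For (i)--(iii), condition on the value and class of $u$.
The choices at its neighbors are unaffected, because twins are nonadjacent in both $G$ and $H$.
An unmarked edge at $u$ has initial weight $1$ with probability $1/2+x_u$.
Independently of its weight, it is flexible with probability $\phi$, where $\phi=\rho^2$ if $u\notin R$ and $\phi\leq2\rho$ if $u\in R$.
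If flexible edges are counted with weight $1/2$, the label of $u$ has mean $r/2+(1-\phi)r_ux_u$.
The number of flexible edges at $u$ has mean $\phi r_u$.
Both quantities are likely to be within $r^{0.6}$ of their means.
They are the midpoint and the length of the interval of labels attainable at $u$.
Since $W=o(\rho^2r)$, this proves (i) and the label bound in (ii).
The two counts in (ii) have means at least $\rho r/100$ and at most $1212\rho^2r$, respectively.

The first two counts in (iii) have means at most $(1-2p)W/(1-\rho^2)$ and $(1-p)W/(1-\rho^2)$.
If the level of $v$ is at most that of $u$, then $r_v\geq r_u-r/L^2$.
By~\eqref{eq:level}, the third count therefore has mean at most
\[
\frac{(r_u-r/(200L))W}{(1-\rho^2)(r_u-r/L^2)}\leq\Bigl(1-\frac1{300L}\Bigr)W.
\]
Again the likely deviations are at most $r^{0.6}$, which proves (ii) and (iii).

For (iv), let $N$ be a neighborhood in $H_0$.
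A vertex of $S_0$ belongs to $A_I$ with probability at most $\pi=(1+2\rho^2)pW/r$, and twins belong to it together.
We show that it is likely that $|N\cap A_I|\leq\pi r+r^{0.6}$ and that all cliques in $N\cap A_I$ have at most $(1-\eps/2)\pi r+r^{0.6}$ vertices.
By monotonicity, we may take the probability to be exactly $\pi$.
The size bound is immediate, as is the clique bound in the first case of Lemma~\ref{lem:twins}.
In the second case, McDiarmid's inequality with effects at most $2r$ shows that at least $\eps\pi^2r^2-r^{1.6}$ nonadjacent pairs are likely to lie in $N\cap A_I$.
In the third case, at least $\eps\pi r/2$ pairs of twins are likely to lie there.
A clique omits a vertex of every nonadjacent pair, so in both cases it omits at least $\eps\pi r/2$ vertices of $N\cap A_I$.
Hence $H[A_I]$ has maximum degree at most $(1+o(\eps))pW$ and clique number at most $(1-\eps/3)pW$.
Lemma~\ref{lem:reed} gives (iv).

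The first sum in (v) has mean at most $101JW$ and independent summands at most $2r$, after twins are combined.
The second has mean at most $3pjr$ and independent summands at most $2r/L^4$.
Chernoff's bound applies to both.
For (vi), a flexible port either has a successful coin or has its end in $Q$ in class $R$.
The numbers of successful coins on ports, of vertices in $Q\cap R$, and of positive values on $Q$ are binomial, so the stated bounds are likely.

For (vii), define $s_v^*$ like $s_v^0$, but treat all ports from $Q$ to its heavy vertices in $S$ as marked.
This affects at most $(0.01+o(1))j|Q|$ ports.
Negating all values replaces $s_v^*$ by $j-s_v^*$ almost surely, so convexity gives $\E|s_v^*-t|\geq\E|s_v^*-j/2|$.
We claim that
\begin{equation}\label{eq:mean}
\sum_{v\in Q}\E|s_v^*-j/2|\geq\bigl(h_Q+1+(1/6-\beta)j\bigr)|Q|/2.
\end{equation}
For a port $e$ at $v$, the mean of $\operatorname{sgn}(x_v)(w(e)-1/2)$ is $1/2$ if $e$ is treated as marked and $1/4$ otherwise.
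At least $(1-\beta)|Q||X_Q|\geq2(1-\beta)h_Q|Q|$ ports are marked.
Thus the left side of~\eqref{eq:mean} is at least $(j/2+(1-\beta)h_Q)|Q|/2$.
Since $h_Q\leq j$, this proves~\eqref{eq:mean} for $j\geq3$.
If $j=2$, then $h_Q=0$, and $|s_v^*-1|$ indicates whether the two ports at $v$ have equal weights.
Given $x_v$, these weights are independent or identical, and each equals the indicator of $x_v>0$ with probability at least $1/2+|x_v|$.
They agree with probability at least $1/2+2x_v^2$, whose mean is $2/3$.
This proves~\eqref{eq:mean} for $j=2$.

In $\sum_v|s_v^*-t|$, a value on $Q$ has effect at most $j$.
Every other value has effect at most $2r/L$, and these effects sum to at most $jr$.
The squares of all effects therefore sum to $O(j^2r^2/L)$, so the deviation from the mean is likely to be at most $0.001j|Q|$.
Returning from $s^*$ to $s^0$ gives (vii), because $1/6-\beta-0.002-0.02>0.14$.
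\end{proof}

\subsection{Labels outside the cores}

Fix choices as in Lemma~\ref{lem:random}.
For a coloring $f$ of the units by integers, the \emph{load} of an integer $\lambda$ at $Q$ is the sum of $e(U,Q)$ over the units $U$ of color $\lambda$ that are not tied to $Q$.

\begin{lemma}\label{lem:outside}
There are a proper coloring $f$ of $H$ and a weighting of all edges not contained in a core such that the label of every vertex outside the cores is the color of its unit.
Moreover, every core $Q$ satisfies the following, where $s_v$ is the total weight of the ports at $v$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every integer $t\in[0,j]$, we have $\sum_{v\in Q}|s_v-t|\geq(h_Q+1+0.13j)|Q|/2$.
\item Apart from at most $j/\sqrt L$ integers, called \emph{crowded}, every integer has load $O(r/\sqrt L)$ at $Q$.
\item Every unit heavy for $Q$ has its color in $[r/(3L),r-r/(3L)]$.
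\end{enumerate}
\end{lemma}
\begin{proof}
Roman numerals refer to Lemma~\ref{lem:random}.
Reserve the integers congruent to $0$ or $1$ modulo $L^{12}$ for $S\cap R$.
A window contains $O(W/L^{12})=o(\eps pW)$ reserved integers.
Each $u\in S\setminus R$ will receive an unreserved color from $I(u)$, and each group an unreserved color within $10\beta r$ of $r/2$.

Start by coloring each $A_I$ with at most $(1-\zeta\eps/4)pW$ colors, using (iv).
Then color, in this order, $S_0\cap B$, then $S_0\cap C$, then the positive levels of $S\setminus R$ in increasing order, and finally the groups.
The set $S_0\cap C$ can be colored greedily, since (iii) leaves at least
\[
W-(1-p+\rho)W-(1-\zeta\eps/4)pW-o(\eps pW)>0
\]
colors for each of its vertices.
Call $S_0\cap B$, each positive level of $S\setminus R$, and the set of groups a \emph{stage}.
There are at most $L^2+2$ stages.

\begin{claim}
Whatever the earlier colors are, a stage can be colored so that it adds $O(r\ln r/L^3)$ to each load.
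\end{claim}
\begin{proof}
List for each unit of the stage its permitted colors not yet used on its neighbors, and ignore edges between vertices with different windows.
By (iii) and the degree bound for groups, each list size exceeds the degree within the stage by at least $M$, where $M=\beta r$ for the groups and $M=pW/2$ otherwise.

Fix a core $Q$, a color $\lambda$, and a power of two $g$ with $1\leq g<r/L^4$.
Let $T$ consist of the units $U$ of the stage that have $\lambda$ in their list, are not tied to $Q$, and satisfy $g\leq e(U,Q)<2g$.
We have $|T|\leq Jr/g$ for the groups and $|T|\leq202JW/g$ otherwise, by (v).
In either case, $|T|/M=O(JL^2/g)$.
Put $t=\lceil r/(gL^3)\rceil\geq L$, and forbid any $t$ units of $T$ from all receiving color $\lambda$.
The total contribution of these partial colorings to a sum in Lemma~\ref{lem:count} is at most
\[
\binom{|T|}{t}\Bigl(\frac2M\Bigr)^t\leq\Bigl(\frac{6|T|}{Mt}\Bigr)^t\leq2^{-L}.
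\]
Each unit is involved in $O(r^2)$ triples $(Q,\lambda,g)$, so that lemma applies.
Each $g$ adds at most $2g(t-1)\leq2r/L^3$ to the load of $\lambda$ at $Q$, and there are $O(\ln r)$ values of $g$.
\end{proof}

We now change the weights.
By (i), give every $u\in S\setminus R$ the label $f(u)$ through its flexible edges.
These changes do not interfere with each other, because every flexible edge has an end in $R$.

Put $K=\lceil2000\rho^2r\rceil$ and $q=L^{12}K=o(\rho r)$.
By (ii), we can greedily choose $c(u)\in\{0,\dots,K-1\}$ for $u\in S\cap R$ so that $c(u)\neq c(v)$ whenever $uv\in E(H)$ and $|y_u-y_v|\leq6\rho r$.
In the graph of flexible edges inside $R$, every vertex of $S\cap R$ has degree at least $6q$.
Attach a new large clique at each of its other vertices, apply Lemma~\ref{lem:mod}, and discard the new cliques.
This weights the flexible edges inside $R$ so that the label of each $u\in S\cap R$ is congruent to $L^{12}c(u)$ or $L^{12}c(u)+1$ modulo $q$.
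Let $f(u)$ be this label, which is a reserved integer.
Neighbors in $H[S\cap R]$ get different colors: either their residues differ, or $|y_u-y_v|>6\rho r$ and (ii) applies.
Thus $f$ is a proper coloring of $H$.

Finally, let $u\in X_Q$.
Its edges to $Q$ are marked and still have their initial weights.
By (vi), at least $r/2-2\beta r$ of them have each weight, so the label of $u$ is within $2\beta r$ of $r/2$.
Changing at most $12\beta r$ of these edges gives $u$ the color of its group and alters no other label outside the cores.

By (vi), at most $3\rho j|Q|+12\beta r|X_Q|\leq15\beta j|Q|$ ports of $Q$ have changed, so (vii) gives (a).
The stages together add $O(r\ln r/L)=O(r/\sqrt L)$ to each load.
All other units lie in $S\setminus B$, and by (v) they add more than $r/\sqrt L$ to at most $j/\sqrt L$ loads at $Q$.
This proves (b).
Statement (c) is clear for groups.
For a heavy vertex $u\in S$, it follows from $|f(u)-y_u|\leq3\rho r$ and the bound $|y_u-r/2|\leq r/2-0.49r/L$ given by~\eqref{eq:level}.
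\end{proof}

\subsection{Weighting the cores}

Fix the coloring and weighting of Lemma~\ref{lem:outside}.
A vertex of a core $Q$ is \emph{free} if it is not a partner.
An integer is \emph{blocked} at $v\in Q$ if it is the color of a unit containing a neighbor of $v$ outside $Q$.
At most $J$ integers are blocked at any vertex.
The next lemma reduces the weighting of a core to choosing bijections.

\begin{lemma}\label{lem:core}
For every core $Q$, there are a partition $Q_0,\dots,Q_{2000}$ of its free vertices and sets of integers $\Lambda_0,\dots,\Lambda_{2000}$ with $|\Lambda_t|=|Q_t|\geq|Q|/L^2$ that have the following properties.
Every $\lambda\in\Lambda_t$ is unblocked at $\beta|Q_t|/2$ or more vertices of $Q_t$.
For any bijections $Q_t\to\Lambda_t$, the edges inside $Q$ can be weighted so that each free vertex is labeled by its image, each partner is labeled by the color of its group, and all labels on $Q$ are distinct.
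\end{lemma}
\begin{proof}
Put $n=|Q|$ and $\tau=\lceil n/1000\rceil$.
The groups of $Q$ are tied to $Q$, so they have distinct colors.
Call the colors of those containing a partner \emph{prescribed}.
A \emph{hole} is an unprescribed integer that is crowded or is the color of a group of $Q$.
The number $h$ of holes is at most $h_Q+j/\sqrt L$.

Rank the vertices of $Q$ by nondecreasing $s_v$, and let $\sigma_1\leq\dots\leq\sigma_n$ be these sums.
Lemma~\ref{lem:outside}(a), applied to a median, gives $\sum_{i\leq n/2}(\sigma_{n+1-i}-\sigma_i)\geq(h_Q+1+0.13j)n/2$.
Put $\gamma_i=\sigma_{n+1-i-2\tau}-\sigma_{i+2\tau}$ for $1\leq i\leq n/2$.
Shifting the indices in this way lowers the sum by at most $4\tau j$.
Since the $\gamma_i$ are nonincreasing, we obtain
\begin{equation}\label{eq:gap}
\gamma_1+\dots+\gamma_m\geq m(h+1+j/10)\qquad(0\leq m\leq n/2).
\end{equation}
With $\lambda_0=\sigma_{2\tau}$, the case $m=1$ and integrality give
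\begin{equation}\label{eq:ends}
\lambda_0+h+2\leq\sigma_{n+1-2\tau}\leq j.
\end{equation}

Take the $n+1$ smallest integers that are at least $\lambda_0$ and are not holes.
Both parities occur among the largest $h+2$ of them, since otherwise there would be at least $h+1$ holes.
Delete one of these so that the remaining integers $z_1<\dots<z_n$ satisfy $\sum z_i\equiv\sum s_v\pmod2$.
Then
\begin{equation}\label{eq:labels}
\lambda_0\leq z_i-(i-1)\leq\lambda_0+h+1,
\end{equation}
and the upper bound improves by one for $i<n-h$.
Every prescribed color is close to $r/2$ and is not a hole, so it is among the $z_i$.

\begin{claim}\label{claim:graphical}
Let $v_1,\dots,v_n$ be an ordering of $Q$ in which the rank of $v_i$ is within $\tau$ of $i$, except for at most $2n/L^2$ indices, all lying in $[n/(4L),n-n/(4L)]$.
Then the edges inside $Q$ can be weighted so that each $v_i$ has label $z_i$.
\end{claim}
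\begin{proof}
We apply Lemma~\ref{lem:eg} to $d_i=z_i-s_{v_i}$, whose sum is even.
Write $d_i=i-1+\eta_i$.
By~\eqref{eq:ends} and~\eqref{eq:labels}, we have $|\eta_i|\leq j$ for all $i$, $\eta_i\geq0$ for $i<n/(4L)$, and $\eta_i\leq-1$ for $i>n-n/(4L)$.
Let $P,T$ be disjoint index sets of sizes $k,l$, and put
\[
D=\Bigl(\sum_{i\in P}d_i-\sum_{i>n-k}(i-1)\Bigr)-\Bigl(\sum_{i\in T}d_i-\sum_{i\leq l}(i-1)\Bigr).
\]
Inequality~\eqref{eq:eg} is equivalent to
\begin{equation}\label{eq:D}
D\leq\bigl((k-l)^2-k-l\bigr)/2.
\end{equation}

Suppose first that $k,l\leq n/(8L)$.
Since $j=o(n/L)$, the $k$ largest terms $d_i$ have indices above $n-n/(4L)$, and the $l$ smallest have indices below $n/(4L)$.
Hence $D\leq-k$, and~\eqref{eq:D} follows from $(k-l)(k-l+1)\geq0$.

Otherwise, put $m=\min\{k,l\}\leq n/2$ and $\delta=|k-l|$, so that $m+\delta>n/(8L)$.
Exchanging an index above $n-k$ for an index $i\leq n-k$ increases a sum of terms by at most $2j$, and can increase it only if $i>n-k-2j$.
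Thus $\sum_{i\in P}d_i\leq\sum_{i>n-k}d_i+4j^2$, and symmetrically $\sum_{i\in T}d_i\geq\sum_{i\leq l}d_i-4j^2$.
For all but $O(n/L^2)$ indices $i\leq m$, the improved form of~\eqref{eq:labels} and the assumption on ranks give $\eta_{n+1-i}-\eta_i\leq h-\gamma_i$.
By~\eqref{eq:gap},
\[
D\leq-m(1+j/10)+\delta j+O(jn/L^2).
\]
The right side of~\eqref{eq:D} equals $\delta(\delta-1)/2-m\geq1.1\delta j-m-O(j^2)$.
It therefore exceeds $D$ by at least $(m+\delta)j/10-O(jn/L^2)>0$.
\end{proof}

Consider an unprescribed $z_i$.
It is not crowded, at most one unit tied to $Q$ has this color, and that unit is not a group of $Q$.
Hence $z_i$ is blocked at no more than $(1-\beta)n+o(n)$ vertices of $Q$.
Unless it is the color of a unit heavy for $Q$, it is blocked at only $o(n)$ vertices.

There are at most $2J$ partners.
Choose a set $Q_0$ of $\lceil n/L^2\rceil$ free vertices so that every unprescribed $z_i$ is unblocked at $\beta|Q_0|/2$ or more of them.
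A uniformly random set of this size works with positive probability, by Hoeffding's bound for sampling without replacement and a union bound.
Let $\Lambda_0$ consist of $|Q_0|$ unprescribed integers $z_i$ in $[r/(3L),r-r/(3L)]$, including all that are colors of units heavy for $Q$.
This is possible by Lemma~\ref{lem:outside}(c) and $JL=o(n/L^2)$.

Sort the other free vertices by rank and the other unprescribed $z_i$ by size.
Cut both sequences at the same positions into $2000$ nearly equal consecutive parts $Q_t$ and $\Lambda_t$.
The assertion on blocked integers now holds for all $t$.
Any bijections $Q_t\to\Lambda_t$, together with the prescribed colors, assign each $z_i$ to a vertex $v_i$.
At most $2n/L^2$ of the $z_i$ are prescribed or lie in $\Lambda_0$, and their indices lie in $[n/(4L),n-n/(4L)]$ by~\eqref{eq:labels}.
For any other index $i$, the rank of $v_i$ differs from $i$ by at most $n/2000+o(n)\leq\tau$.
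Claim~\ref{claim:graphical} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
There is an integer $r_0$ such that, for every $r\geq r_0$ and all distinct integers $a$ and $b$, every $K_r$-free $r$-regular graph has the $\{a,b\}$-property.
\end{theorem}
\begin{proof}
It remains to choose the bijections of Lemma~\ref{lem:core} in all cores without conflicts.
In every core, select each pair $(v,\lambda)\in\bigcup_t(Q_t\times\Lambda_t)$ independently with probability $L^4/r$.
Call such a pair \emph{safe} if $\lambda$ is not blocked at $v$ and no pair $(v',\lambda)$ is selected for a neighbor $v'$ of $v$ in another core.
We show that the selected safe pairs are likely to contain a perfect matching between any given $Q_t$ and $\Lambda_t$.
Write $N=|Q_t|\geq|Q|/L^2$.

First expose the selections in the other cores.
For $v\in Q_t$, the number of selected pairs at its neighbors in those cores has mean at most $JL^4$.
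For $\lambda\in\Lambda_t$, so does the number of ports of $Q$ whose outer end $v'$ has $(v',\lambda)$ selected.
Both are sums of independent variables bounded by $J$.
It is thus likely that all these numbers are at most $2JL^4=o(N)$.
In that case, every vertex of $Q_t$ lies in $(1-o(1))N$ safe pairs, and every integer of $\Lambda_t$ lies in at least $\beta N/3$.

Now expose the selections in $Q$.
If there is no perfect matching, Hall's theorem gives $P\subseteq Q_t$ and $T\subseteq\Lambda_t$ with $|P|+|T|=N+1$ and no selected safe pair in $P\times T$.
If $|T|\leq\beta N/6$, each member of $T$ forms at least $\beta N/6$ safe pairs with $P$.
Otherwise each member of $P$ forms at least $\beta N/7$ safe pairs with $T$.
So $P\times T$ contains at least $\beta Nm/7$ safe pairs, where $m=\min\{|P|,|T|\}$.
For given $m$, there are at most $2N^{2m}$ choices of $(P,T)$.
The probability of failure is therefore at most
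\[
\sum_{m\geq1}2N^{2m}\exp\Bigl(-\frac{\beta NmL^4}{7r}\Bigr)=e^{-\Omega(L^2)}.
\]

Each of these events depends on the selections in one core and in the at most $r^2$ cores adjacent to it.
By the Local Lemma, all the matchings exist simultaneously.
Weight the cores accordingly by Lemma~\ref{lem:core}; this changes no label outside the cores.
Edges inside a core are proper by that lemma.
Any other edge at a free vertex is proper because the matched pairs are both selected and safe.
Every remaining edge joins vertices of two different units, and it is proper because $f$ is a proper coloring of $H$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Fix $r\geq r_0$ and $\omega\geq2$.
On $r$-regular graphs of clique number at most $\omega$, deciding the $\{a,b\}$-property is NP-complete if $\omega\geq r$, and every instance is positive if $\omega<r$.
The same holds for locally irregular $2$-edge-coloring.
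\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:regular} and~\ref{thm:main}.
\end{proof}

The value of $r_0$ given by our proof is very large.
We do not know whether Theorem~\ref{thm:main} holds for every $r\geq4$.
The graphs in Theorem~\ref{thm:regular} are nonplanar for $r\geq4$, so our results also leave open the complexity for $4$-regular and $5$-regular planar graphs.

\end{document}
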